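\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\concept}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ua}{U\setminus A}
\newcommand{\ba}{B\setminus A}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem{Rem}{Remark}
\newtheorem*{Note}{Note}

\title[A homotopy between stabilizing vector fields]{A formula for a homotopy between stabilizing vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Kvalheim's theorem that vector fields sharing a compact asymptotically stable set are homotopic, without zeros, on a deleted neighborhood of that set.
The construction is reduced to one formula.
No hypotheses are added.
\end{abstract}

\maketitle

\section{Intrigue}\label{sec:intrigue}
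Suppose that two vector fields $X$, $Y$ make the same compact set $A$ asymptotically stable.
A Lyapunov function for $Y$ provides ``polar coordinates'' $(r,x)\in(0,\infty)\times N$ around $A$.
Embed $N$ in a Euclidean space, magnify it, and write $P_x$ for the orthogonal projection onto $T_xN$.
If $(r_t,x_t)$ is the $X$-trajectory starting at $(r,x)$, then the tangent vector
\[
\left(\frac{1+t}{t}\Big(r_t\big(1-|x_t-x|^2\big)-r\Big),\ \frac1t P_x(x_t-x)\right)
\]
never vanishes.
As $t$ runs from $0$ to $\infty$ it moves from $X$ to $(-r,0)$, and a straight line leads from there to $Y$.
Checking these claims, which is done in section~\ref{sec:proof}, proves the main theorem of \cite{Kva23}.

\section{Introduction}\label{sec:introduction}
One way to show that no feedback stabilizes a set $A$ is to find a property shared by all vector fields stabilizing $A$ and possessed by no closed-loop vector field.
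For a point in $\R^n$, the index is such a property \cite[sec.~52]{KZ84}, and it accounts for the necessary conditions of Brockett \cite{Bro83} and Coron \cite{Cor90}.
The index is computed by a well-known trick (see e.g. \cite[p.~291]{Cor07}).
If the origin is asymptotically stable for $X$ and $\Phi$ is the flow, then the rescaled chords
\begin{equation}\label{eq:classical}
\frac{1+t}{t}\big(\Phi^t(m)-m\big),\qquad 0<t<\infty,
\end{equation}
join $X(m)$ to $-m$.
For $m\neq0$ in the basin they are nonzero because $m$ is not periodic.

Kvalheim \cite[Thm~1]{Kva23} extended the conclusion to arbitrary compact subsets of manifolds, and deduced a homological condition for stabilizability generalizing those of Coron and Mansouri \cite{Man07}.
That condition is studied further in \cite{Kva24,JSJ26}.
The difficulty in the extension is that a chord in a manifold is not a tangent vector.
Kvalheim overcomes it by inverting an exponential map where this is possible and interpolating toward $Y$ elsewhere.
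A variant with the same ingredients is sketched in \cite[sec.~4]{Kva24}.
No other proof is known to the present writer.

The aim of this note is to show that a small change to \eqref{eq:classical} handles the general case.
Section~\ref{sec:results} contains the statement and a comparison of the two arguments, section~\ref{sec:proof} the proof, and section~\ref{sec:questions} two questions.

\section{Results}\label{sec:results}
The definitions are those of \cite{Kva23}.
Call a $C^0$ vector field \concept{uniquely integrable} when exactly one maximal trajectory starts at each point; the resulting local flow is continuous \cite[Ch.~V, Thm~2.1]{Har02}.
Call a compact set $A$ \concept{asymptotically stable} when it is invariant in both time directions and each neighborhood $W$ of $A$ contains a neighborhood of $A$ whose trajectories exist for all $t\geq0$, remain in $W$, and converge to $A$.
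The points whose trajectories converge to $A$ then form an open set, the \concept{basin} of $A$.

\begin{Th}[{Kvalheim \cite[Thm~1]{Kva23}}]\label{th:main}
Suppose that a compact subset $A$ of a $C^\infty$ manifold $M$ is asymptotically stable for each of two uniquely integrable $C^0$ vector fields $X$ and $Y$.
Then, for some open neighborhood $U$ of $A$, the restrictions of $X$ and $Y$ to $\ua$ are joined by a homotopy of nowhere-zero vector fields.
\end{Th}

\begin{Note}
The neighborhood obtained here is the same as in \cite[sec.~4]{Kva23}: if $B$ is the basin of $A$ for $Y$, then $U$ is the basin of $A$ for $X|_B$.
\end{Note}

\begin{Rem}\label{rem:compare}
The proof below takes two ideas from \cite{Kva23}.
One is to split $\ba$ as a product, following Wilson \cite[Thm~3.2]{Wil67}.
The other is to convert chords of $X$-trajectories into tangent vectors, with troublesome chords made to point toward $A$.

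To carry out the second idea, the proof in \cite{Kva23} smooths $X$ by means of a second Lyapunov function, builds a stopping time from a partition of unity, inverts an exponential map near a line bundle, shows that two unions of half-orbits in $(\ua)\times(\ba)$ are closed and disjoint, and separates them by a cutoff function.
None of these steps is needed here.
They are replaced by the quadratic term in \eqref{eq:H} and the fact \eqref{eq:chord} that a short chord of a compact submanifold of $\R^k$ is never normal to it.
The vector field $X$ is left as it is, and no auxiliary choice depends on it.
\end{Rem}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Two standard facts will be quoted.
The first, which is also the starting point in \cite{Kva23}, is the converse Lyapunov theorem \cite[Thm~3.2]{Wil69}, \cite[sec.~6]{FP19}.\footnote{Completeness of $Y$ can be arranged by multiplying it by a positive function, which affects neither the orbits nor the sign of $YV$.}
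The second is the compact case of the embedding and tubular neighborhood theorems \cite[Thms~6.15, 6.24]{Lee13}.

\begin{enumerate}
\item[(a)] If a compact set $A$ is asymptotically stable with basin $B$ for a uniquely integrable $C^0$ vector field $Y$, then there is a $C^\infty$ function $V\colon B\to[0,\infty)$ with compact sublevel sets such that $V^{-1}(0)=A$ and $YV<0$ on $\ba$.
\item[(b)] A compact $C^\infty$ manifold $N$ embeds in some $\R^k$, and there is then a $\delta>0$ such that $(x,v)\mapsto x+v$ is injective on $\{(x,v)\colon x\in N,\ v\perp T_xN,\ |v|<\delta\}$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Coordinates.}
Take $B$, $V$ as in (a) and put $N\coloneqq V^{-1}(1)$.
Since $V\colon\ba\to(0,\infty)$ is a proper submersion, $N$ is a compact manifold, and the flow of $\nabla V/|\nabla V|^2$ (for any Riemannian metric) identifies $\ba$ diffeomorphically with $(0,\infty)\times N$ in such a way that $V(r,x)=r$.

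Embed $N$ in $\R^k$ as in (b), dilate it so that $\delta=1$, and let $P_x\colon\R^k\to T_xN$ be the orthogonal projection.
For $x,y\in N$,
\begin{equation}\label{eq:chord}
P_x(y-x)=0\quad\Longrightarrow\quad y=x\ \text{ or }\ |y-x|\geq1,
\end{equation}
because the map in (b) sends both $(x,y-x)$ and $(y,0)$ to $y$.
From now on, tangent vectors at $(r,x)$ are regarded as elements of $\R\times T_xN\subset\R\times\R^k$.

\smallskip
\emph{The homotopy.}
Let $U$ be the basin of $A$ for $X|_B$, and let $m=(r,x)\in\ua$.
Since $A$ is invariant, the forward $X$-trajectory of $m$ stays in $\ba$; denote it by $(r_t,x_t)$.
It converges to $A$, so it never returns to $m$, and in particular $X(m)\neq0$.
Set $H_0(m)\coloneqq X(m)$, $H_\infty(m)\coloneqq(-r,0)$, and, for $0<t<\infty$,
\begin{equation}\label{eq:H}
H_t(m)\coloneqq\left(\frac{1+t}{t}\Big(r_t\big(1-|x_t-x|^2\big)-r\Big),\ \frac1t P_x(x_t-x)\right)\in\R\times T_xN.
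\end{equation}

\emph{$H$ has no zeros.}
Suppose that the second component of \eqref{eq:H} vanishes, and apply \eqref{eq:chord}.
If $x_t=x$, the first component is a positive multiple of $r_t-r$, which is nonzero since $(r_t,x_t)\neq(r,x)$.
If $|x_t-x|\geq1$, the first component is negative.

\smallskip
\emph{$H$ is continuous on $[0,\infty]\times(\ua)$.}
The average $(a_t,b_t)\coloneqq\int_0^1X(r_{st},x_{st})\,ds$ is continuous in $(t,m)\in[0,\infty)\times(\ua)$.
It equals $X(m)$ for $t=0$ and $(r_t-r,x_t-x)/t$ for $t>0$.
Therefore
\[
H_t(m)=\Big((1+t)\big(a_t-t\,r_t|b_t|^2\big),\ P_xb_t\Big)\qquad\text{for }0\leq t<\infty,
\]
which gives continuity at finite $t$.
Since $N$ is bounded, continuity at $(\infty,m_0)$ follows from \eqref{eq:H} provided that $r_t\to0$ as $(t,m)\to(\infty,m_0)$.
To see this, let $\varepsilon>0$ and choose an open $W\supset A$ whose forward $X$-trajectories remain in $\{V<\varepsilon\}$.
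The trajectory of $m_0$ is in $W$ at some time $T$, hence so is that of every $m$ near $m_0$, and then $r_t<\varepsilon$ for all $t\geq T$.

\smallskip
So $H$ is a nowhere-zero homotopy over $\ua$, parametrized by $[0,\infty]\approx[0,1]$, from $X$ to $(-r,0)$.
The straight-line homotopy from $(-r,0)$ to $Y$ has no zeros either, since the first components $-r$ and $YV$ are both negative.
\end{proof}

\begin{Rem}\label{rem:cone}
Formula \eqref{eq:H} comes from collapsing $A$ to a point and viewing $B$ as a cone over $N$.
If $N$ lies on the sphere $|x|^2=1/2$, then $1-|x_t-x|^2=\langle x_t,x\rangle/|x|^2$.
Up to positive factors, the entries of \eqref{eq:H} are then the components, along $x$ and along $T_xN$, of the chord $r_tx_t-rx$ of the cone $\{rx\}\subset\R^k$.
In this sense \eqref{eq:H} is \eqref{eq:classical} projected onto the cone.
The dilation of $N$ is modeled on Berestovski\u{\i}'s theorem that the metric cone over a CAT(1) space is CAT(0), and so has unique geodesics \cite[Thm~II.3.14]{BH99}.
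Nothing in this remark is used in the proof.
\end{Rem}

\section{Questions}\label{sec:questions}
Unlike \eqref{eq:classical}, formula \eqref{eq:H} depends on a Lyapunov function.
Is there an equally short proof of Theorem~\ref{th:main} that works directly with the flows of $X$ and $Y$?

Kvalheim \cite[sec.~5]{Kva23} asks whether $A$ can be kept asymptotically stable throughout the homotopy; for work on the case of a point see \cite{Jon24,Kva25}.
That question is not addressed here, and the fields $H_t$ are not claimed to extend over $A$.
For which $X$ can $V$ and the embedding of $N$ be chosen so that the trajectories of every $H_t$ starting near $A$ approach $A$?

\end{document}
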